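# A square and a hexagon: short proofs of the shard loop, Crackle and Snap theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Williams proved that Salvetti's generators of the fundamental group of a complexified real arrangement complement are indexed by Reading's shards. They also embedded the shard intersection order in the pure shard monoid and in the positive braid monoid. We give short proofs of these theorems. Two generators are shown to be equal by going around a square of regions in two ways, and to be different by colouring a hexagon. One identity between galleries shows that both embeddings preserve order. We also extend the first embedding theorem to arbitrary central arrangements.

## 1. Introduction

### Setting

Let $\mathcal H$ be a finite central arrangement in $\mathbb R^n$ with base region $B$. For each $H\in\mathcal H$, choose a linear form $\alpha_H$ with kernel $H$ that is positive on $B$.

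**We identify each region with the set of hyperplanes separating it from $B$.** Set operations on regions always refer to these sets. Thus $B=\varnothing$, $-B=\mathcal H$, and the poset of regions is ordered by inclusion. A *cover* $e=(E'\lessdot E)$ is a pair of adjacent regions with $E=E'\sqcup\{H\}$. Its *panel* is their common relatively open facet in $H$.

A *cut* of $H$ is a subspace $X=K\cap L$, where $K,L\in\mathcal H\setminus\{H\}$ and
$$\alpha_H=\lambda\alpha_K+\mu\alpha_L,\qquad \lambda,\mu>0 .$$
Cuts are hyperplanes of $H$. They divide $H$ into closed convex cones, called *shards*. This is Reading's definition [R11, §3]: among the hyperplanes through a codimension-two intersection, the non-basic ones are those whose form is a positive combination of two others. We write $\Sigma(e)$ for the shard containing the panel of $e$.

The Salvetti complex is a deformation retract of the complexified complement [S]. Its vertices are the regions, and adjacent regions are joined by one directed edge in each direction. A directed path is a *positive gallery*. It is *minimal* if it crosses no hyperplane twice. We use the standard description of homotopy in this complex ([D], [S]; see also [Y]):

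> **(H)** Homotopy of edge paths is generated by cancelling an edge against its formal inverse, and by exchanging two minimal positive galleries with the same endpoints.

Let $[C,D]$ be the class of the minimal positive galleries from $C$ to $D$. Paths are composed from left to right. Let $G$ be the fundamental group based at $B$. The loop of a cover $e=(E'\lessdot E)$ is
$$\ell_e=[B,E']\,[E',E]\,[E,E']\,[B,E']^{-1}\in G .$$
The *pure shard monoid* $P\subseteq G$ is generated by these loops. It is ordered by $x\le y\iff y\in xP$. The *full twist* is $\Delta^2=[B,-B][-B,B]$.

### Known results

The following three theorems are due to Defant and Williams.

**Theorem A** [DW, Theorem 1.1]. *For any two covers $e,f$, we have $\ell_e=\ell_f$ if and only if $\Sigma(e)=\Sigma(f)$.*

Suppose now that $\mathcal H$ is simplicial. We use the following fact, for Theorems B and C only.

> **(L)** The poset of regions of a simplicial arrangement is a lattice [BEZ, Theorem 3.4] and is semidistributive [R03]. In particular, $x\vee y=x\vee z$ implies $x\vee(y\wedge z)=x\vee y$.

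The *lower shards* of a region $D$ are the shards $\Sigma(D'\lessdot D)$. Let $\Gamma(D)$ be their intersection, with $\Gamma(B)=\mathbb R^n$. The *shard intersection order* is defined by $D\preceq C\iff\Gamma(D)\supseteq\Gamma(C)$. Let $\operatorname{Pop}D$ be the meet of $D$ and all regions it covers, and put
$$\operatorname{Crackle}(D)=[B,\operatorname{Pop}D]\,[\operatorname{Pop}D,D]\,[D,\operatorname{Pop}D]\,[B,\operatorname{Pop}D]^{-1}.$$

**Theorem B** [DW, Theorem 1.4]. *If $\mathcal H$ is simplicial, then Crackle is a poset embedding of the shard intersection order into the interval from $1$ to $\Delta^2$ in $P$.*

For the reflection arrangement of a finite Coxeter group $W$, identify $w\in W$ with the region $wB$. Then $\operatorname{Pop}w=w\,w_\circ(\operatorname{des}w)$. Put $\operatorname{Snap}(w)=\mathbf w\,\mathbf w_\circ(\operatorname{des}w)$, where boldface denotes the usual lift to the positive braid monoid.

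**Theorem C** [DW, Theorem 1.6]. *Snap is a poset embedding of the shard intersection order on $W$ into the interval from $1$ to $\mathbf w_\circ^2$ in the prefix order on the positive braid monoid.*

The proofs in [DW] are the only ones I know; the later paper [DSW] quotes Theorem A from there.

### What is new

* **A simpler proof of Theorem A (§§2–3).** The proof in [DW] uses Salvetti's presentation of $G$, his conjugation formula for the generators, and two successive reductions to subarrangements. Ours uses only (H).
* **A simpler, common proof of Theorems B and C (§§4–5).** In [DW], Theorem B uses homomorphisms to and from the groups of subarrangements, centrality of the full twist, and Reading's structure theory of shard intervals. Theorem C has a separate computation in $W$. Here identity (6) shows that both maps preserve order, and the facts needed about shard intersections are proved from (L).
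* **An extension of Theorem B to all central arrangements (Theorem D, §6).**

I keep three ideas from [DW]: moving through a shard one panel at a time, detecting a cut using three hyperplanes, and counting crossings. No result of [DW] is assumed.

## 2. Galleries and local twists

Say that $D$ is *between* $C$ and $E$ if $C\cap E\subseteq D\subseteq C\cup E$. This means that no hyperplane separates $D$ from both $C$ and $E$. Hence
$$[C,D]\,[D,E]=[C,E]\qquad\text{if $D$ is between $C$ and $E$.}\tag{1}$$

Define $g(C,D)=[B,C]\,[C,D]\,[B,D]^{-1}\in G$. By (1),
$$g(C,D)\,g(D,E)=g(C,E)\qquad\text{if $D$ is between $C$ and $E$,}\tag{2}$$
$$g(C,D)=1\qquad\text{if } C\subseteq D,\tag{3}$$
and $\ell_e=g(E,E')$ for every cover $e=(E'\lessdot E)$. Applying (2) along a minimal gallery writes $g(C,D)$ as the product of the loops of its downward steps. So **every $g(C,D)$ lies in $P$.**

For a point $p\in\mathbb R^n$, put
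$$Z(p)=\{H:\alpha_H(p)=0\},\qquad p^\downarrow=\{H:\alpha_H(p)<0\},\qquad p^\uparrow=p^\downarrow\sqcup Z(p).$$
Then $p^\downarrow$ and $p^\uparrow$ are the regions containing $p+\varepsilon b$ and $p-\varepsilon b$, for $b$ in $B$ and small $\varepsilon>0$. The *twist at $p$* is
$$T(p)=g(p^\uparrow,p^\downarrow)=[B,p^\downarrow]\,[p^\downarrow,p^\uparrow]\,[p^\uparrow,p^\downarrow]\,[B,p^\downarrow]^{-1}.\tag{4}$$
Thus $T(0)=\Delta^2$, and $T(p)=\ell_e$ when $p$ is in the panel of $e$.

Let $d_H$ count the edges of a path that cross $H$. A directed edge counts $+1$, whichever way it points, and a formal inverse counts $-1$. By (H), $d_H$ is a homotopy invariant. By (4),
$$d_H(T(p))=\begin{cases}2&\text{if } p\in H,\\ 0&\text{otherwise.}\end{cases}\tag{5}$$
In particular, no nonempty product of loops $\ell_e$ is trivial, so the order on $P$ is antisymmetric.

## 3. Proof of Theorem A

Two covers $E'\lessdot E$ and $F'\lessdot F$ across the same hyperplane *form a square* if $E$ and $F$ are comparable.

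**Lemma 1 (squares).** *Any two covers with shard $\Sigma$ are joined by a sequence of covers with shard $\Sigma$ in which consecutive terms form a square.*

*Proof.* Let $H$ be the hyperplane of $\Sigma$. Join the two panels by a generic segment in the convex set $\Sigma$. Let $E'\lessdot E$ and $F'\lessdot F$ be the covers of two consecutive panels on this segment. All hyperplanes separating $E$ from $F$ meet $H$ in the same subspace $X$. Since both panels lie in $\Sigma$, this $X$ is not a cut of $H$.

Suppose there are $K\in E\setminus F$ and $L\in F\setminus E$. The restrictions of $\alpha_K$ and $\alpha_L$ to $H$ have the same kernel $X$ and opposite signs. So some positive combination of $\alpha_K$ and $\alpha_L$ vanishes on $H$. It is positive on $B$, so it is a positive multiple of $\alpha_H$. Then $X$ is a cut, a contradiction. ∎

**Lemma 2 (hexagon).** *Let $X=K\cap L$ be a cut of $H$, with $\alpha_H=\lambda\alpha_K+\mu\alpha_L$ and $\lambda,\mu>0$. There is a homomorphism $\rho:G\to SL_2(\mathbb Z)$ such that:*

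1. *$\rho(T(p))\ne\rho(T(q))$ if $p,q\in H$ lie strictly on opposite sides of $X$;*
2. *$\rho(T(p))=1$ if $p\notin H\cup K\cup L$.*

*Proof.* Take the usual matrices satisfying $sts=tst$:
$$s=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
The hyperplanes $K,H,L$ divide space into six sectors around $X$. Going around from the sector of $B$, we meet halves of $K,H,L,K,H,L$ in this order. Colour these halves $s,t,s,t,s,t$. Send each directed edge that crosses one of them to its colour, and every other edge to $1$.

A minimal positive gallery takes at most three steps around the hexagon of sectors, without turning back. So two such galleries with the same endpoints either read the same word, or read $sts$ and $tst$. By (H), we obtain a homomorphism $\rho$.

Statement 2 is immediate from (4). Also by (4), the values of $\rho(T(p))$ on the two open halves of $H$ are
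$$st^2s^{-1}=\begin{pmatrix}-1&2\\-2&3\end{pmatrix}\qquad\text{and}\qquad ts^2t^{-1}=\begin{pmatrix}3&2\\-2&-1\end{pmatrix}.$$
This proves statement 1. ∎

**Proof of Theorem A.** Write $e=(E'\lessdot E)$ and $f=(F'\lessdot F)$.

Suppose $\Sigma(e)=\Sigma(f)$. By Lemma 1 we may assume $E\subseteq F$. Then $E'=E\cap F'$ and $F=E\cup F'$ are both between $E$ and $F'$. By (2) and (3),
$$\ell_e=g(E,E')\,g(E',F')=g(E,F')=g(E,F)\,g(F,F')=\ell_f .$$

Conversely, suppose $\ell_e=\ell_f$. By (5), the two panels lie in the same hyperplane. By Lemma 2, no cut separates them. Hence $\Sigma(e)=\Sigma(f)$. ∎

## 4. Comparing twists

In this section $\mathcal H$ is still arbitrary.

**Lemma 3.** *Suppose $Z(p)\subseteq Z(q)$ and $p^\uparrow\subseteq q^\uparrow$. Then there is a region $E$ for which the identity*
$$[B,p^\uparrow]\,[p^\uparrow,p^\downarrow]\cdot[p^\downarrow,E]\,[E,q^\downarrow]=[B,q^\uparrow]\,[q^\uparrow,q^\downarrow]\tag{6}$$
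*follows from (1) alone, without cancellation. Consequently $T(p)\le T(q)$.*

*Proof.* Put $D=p^\uparrow$ and $C=q^\uparrow$. Let $E$ be the region containing $q-\varepsilon x$, for $x$ in $D$ and small $\varepsilon>0$. That is,
$$E=q^\downarrow\cup\bigl(Z(q)\setminus D\bigr).$$
Then:

* $p^\downarrow=D\setminus Z(p)$ is between $D$ and $E$, because $D\cap E$ is disjoint from $Z(q)\supseteq Z(p)$;
* $C$ is between $D$ and $E$, because $C=D\cup E$;
* $E$ is between $C$ and $q^\downarrow$, because $q^\downarrow\subseteq E\subseteq C$.

Also $D$ is between $B$ and $C$. So the left side of (6) equals
$$[B,D][D,E][E,q^\downarrow]=[B,D][D,C][C,E][E,q^\downarrow]=[B,C][C,q^\downarrow].$$
Multiplying (6) on the right by $[B,q^\downarrow]^{-1}$ gives
$$T(p)\,g(p^\downarrow,E)\,g(E,q^\downarrow)=T(q).$$
Both extra factors lie in $P$. ∎

**Lemma 4.** *If $T(p)\le T(q)$, then every shard containing $p$ contains $q$.*

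*Proof.* Write $T(q)=T(p)\,\ell_{e_1}\cdots\ell_{e_m}$. By (5), $Z(p)\subseteq Z(q)$, and each $e_i$ crosses a hyperplane of $Z(q)\setminus Z(p)$.

Let $\Sigma$ be a shard of $H$ containing $p$. Then $q\in H$. Suppose $q\notin\Sigma$. Then some cut $X=K\cap L$ of $H$, with $K,L$ as in Lemma 2, has $q$ strictly on one side and $\Sigma$ weakly on the other.

Since $K\cap H=L\cap H=X$, neither $K$ nor $L$ is in $Z(q)$. Hence neither is in $Z(p)$, and $p,q$ lie strictly on opposite sides of $X$. Moreover, no $e_i$ crosses $H$, $K$ or $L$. Statement 2 of Lemma 2 now gives $\rho(T(q))=\rho(T(p))$, contradicting statement 1. ∎

## 5. Crackle and Snap

Let $\mathcal H$ be simplicial, and let $D$ be a region with walls $H_1,\dots,H_n$. Choose signs so that $D$ is the positive orthant in the coordinates $x_i=\pm\alpha_{H_i}$. Let $I=\{i:H_i\in D\}$. Thus $x_i=-\alpha_{H_i}$ exactly for $i\in I$, and the regions covered by $D$ are the $D\setminus\{H_i\}$ with $i\in I$.

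Let $p=p_D$ be the point with $x_i=0$ for $i\in I$ and $x_i=1$ otherwise. For $b$ in $B$, the point $p-\varepsilon b$ lies in $D$, so $p^\uparrow=D$. If $K\in Z(p)$, then $\alpha_K$ is negative on the orthant and vanishes at $p$. Therefore
$$\alpha_K=\sum_{i\in I}c_i\,\alpha_{H_i}\quad\text{with all } c_i\ge0\qquad(K\in Z(p)).\tag{7}$$

By (7), a region that omits every $H_i$ with $i\in I$ omits all of $Z(p)$. So the common lower bounds of $D$ and the regions it covers are exactly the regions contained in $D\setminus Z(p)$. Hence
$$\operatorname{Pop}D=p_D^\downarrow,\qquad \operatorname{Crackle}(D)=T(p_D).$$

**Proposition 5.** *Let $p=p_D$. For $q\in\mathbb R^n$, the following are equivalent:*

* (a) *$q\in\Gamma(D)$;*
* (b) *$Z(p)\subseteq Z(q)$ and $D\subseteq q^\uparrow$;*
* (c) *$T(p)\le T(q)$.*

The equivalence of (a) and (b) is essentially due to Reading [R16, Theorem 9-7.24]. We do not assume it.

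*Proof.* Lemma 3 gives (b)⇒(c). Lemma 4 gives (c)⇒(a), because $p$ lies in every lower shard of $D$.

Assume (a). Then $q\in H_i$ for all $i\in I$, so $Z(p)\subseteq Z(q)$ by (7).

Put $R=q^\uparrow$ and fix a lower shard $\Sigma$ of $D$, with hyperplane $H$. Call a cover $E'\lessdot E$ with shard $\Sigma$ *good* if $H\in E\wedge R$. Since $q\in\Sigma$, some panel in $\Sigma$ has $q$ in its closure. Its cover satisfies $E\subseteq R$, so it is good.

Let $e=(E'\lessdot E)$ and $f=(F'\lessdot F)$ have shard $\Sigma$, with $E\subseteq F$. If $e$ is good, then clearly $f$ is good. If $f$ is good, then
$$F'\vee(F\wedge R)=F=F'\vee E .$$
By (L), $F'\vee(E\wedge R)=F$. So $E\wedge R$ is contained in $F$ but not in $F'=F\setminus\{H\}$, and $e$ is good.

By Lemma 1, all covers with shard $\Sigma$ are good. In particular $H\in D\wedge R$. This holds for every lower shard of $D$, so $D\wedge R$ lies below no region covered by $D$. Hence $D\wedge R=D$, which gives (b). ∎

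**Proof of Theorem B.** By Proposition 5, $\Gamma(D)=\{q:T(p_D)\le T(q)\}$ for every region $D$. Therefore $\Gamma(D)\supseteq\Gamma(C)$ if and only if $T(p_D)\le T(p_C)$. Using (b) as well,
$$D\preceq C\iff \operatorname{Crackle}(D)\le\operatorname{Crackle}(C)\iff \bigl(D\subseteq C\text{ and }Z(p_D)\subseteq Z(p_C)\bigr).\tag{8}$$
The last condition shows that Crackle is injective. Finally $0\in\Gamma(D)$, so $\operatorname{Crackle}(D)\le T(0)=\Delta^2$. ∎

**Proof of Theorem C.** Let $\langle u,v\rangle$ be the lift of $u^{-1}v$ to the positive braid monoid. If $v$ is between $u$ and $w$, then the lengths of $u^{-1}v$ and $v^{-1}w$ add to that of $u^{-1}w$. So the symbols $\langle u,v\rangle$ satisfy (1), and hence (6). Moreover,
$$\operatorname{Snap}(w)=\langle 1,p_w^\uparrow\rangle\,\langle p_w^\uparrow,p_w^\downarrow\rangle .$$

If $u\preceq v$, then by (8) we may apply (6) with $p=p_u$ and $q=p_v$. It says that $\operatorname{Snap}(u)$ is a prefix of $\operatorname{Snap}(v)$. With $q=0$, it says that $\operatorname{Snap}(u)$ is a prefix of $\mathbf w_\circ^2$.

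For the converse we count crossings, as in [DW]. A positive word traces a positive gallery from $B$, and a braid move exchanges two minimal subgalleries with the same endpoints. So $d_H$ is defined on positive braids, and it is weakly increasing in the prefix order. Its value on $\operatorname{Snap}(w)$ is $2$ for $H\in Z(p_w)$, is $1$ for the other $H\in w$, and is $0$ otherwise.

Thus $\operatorname{Snap}(u)\le\operatorname{Snap}(v)$ forces $u\subseteq v$ and $Z(p_u)\subseteq Z(p_v)$. So Snap is injective, and $u\preceq v$ by (8). ∎

## 6. Arbitrary arrangements

Without simpliciality, Pop need not be defined. The twists $T(p)$ are always defined, and Theorem B extends to them as follows.

**Theorem D.** *Let $\mathcal H$ be any finite central real arrangement, and let $p,q\in\mathbb R^n$. Then $T(p)\le T(q)$ if and only if every shard containing $p$ contains $q$. In particular, $T(p)=T(q)$ if and only if $p$ and $q$ lie in the same shards.*

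*Proof.* One direction is Lemma 4. For the other, suppose every shard containing $p$ contains $q$. Each hyperplane is the union of its shards, so $Z(p)\subseteq Z(q)$.

For a region $E$, let $\widehat E=q^\downarrow\cup(Z(q)\cap E)$. This is the region containing $q+\varepsilon x$, for $x$ in $E$ and small $\varepsilon>0$. Choose a minimal gallery
$$p^\uparrow=E_0\gtrdot E_1\gtrdot\dots\gtrdot E_k=p^\downarrow .$$
The point $r=q+\varepsilon p$ satisfies $Z(r)=Z(p)$, $r^\uparrow=\widehat E_0\subseteq q^\uparrow$ and $r^\downarrow=\widehat E_k$. By Lemma 3, $T(r)\le T(q)$. It remains to show that $T(p)=T(r)$.

Let $x$ be a point in the panel of $E_i\lessdot E_{i-1}$, and let $\Sigma$ be the shard of this cover. Its hyperplane is in $Z(p)$, and $x$ and $p$ lie on the same side of every hyperplane outside $Z(p)$. So $p$ lies in the closure of the panel.

Hence the convex cone $\Sigma$ contains $p$, therefore $q$, and therefore $q+\varepsilon x$. This last point lies in the panel of $\widehat E_i\lessdot\widehat E_{i-1}$. By Theorem A,
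$$g(E_{i-1},E_i)=g(\widehat E_{i-1},\widehat E_i).$$
Multiplying over $i$ and using (2) gives $T(p)=T(r)$. ∎

## 7. Two further consequences

Rules (2) and (3) also give the other two theorems of [DW] that concern arrangements of arbitrary rank. The rank-two enumeration [DW, Theorem 1.3] is not treated here.

**Pow** [DW, Theorem 1.7]. *The map $\operatorname{Pow}(C)=g(C,B)$ embeds the poset of regions in the interval from $1$ to $\Delta^2$ in $P$.*

Both $B$ and $-B$ are between $C$ and $-C$, so $g(C,B)=g(C,-C)=g(-B,-C)$. If $D\subseteq C$, then (2) gives $\operatorname{Pow}(C)=\operatorname{Pow}(D)\,g(-D,-C)$. Conversely, $d_H(\operatorname{Pow}C)$ is $2$ for $H\in C$ and $0$ otherwise, so $\operatorname{Pow}(D)\le\operatorname{Pow}(C)$ forces $D\subseteq C$. Finally $\operatorname{Pow}(-B)=\Delta^2$. ∎

**Self-duality** [DW, Theorem 1.2]. *The interval from $1$ to $\Delta^2$ in $P$ is self-dual.*

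We use the same map as [DW]. By (H) and (2), the rule $[C,D]\mapsto g(-D,-C)$ extends to a map $\kappa$ on homotopy classes that reverses products. It sends each $[B,C]$ to $1$, so $\kappa(g(C,D))=g(-D,-C)$. Thus $\kappa$ is an involutive anti-automorphism of $P$ fixing $\Delta^2$.

If $xzy=\Delta^2$ with $x,y,z\in P$, then $\kappa(y)\kappa(z)\kappa(x)=\Delta^2$. It follows that $x\mapsto\kappa(x^{-1}\Delta^2)$ is an order-reversing involution of the interval. ∎
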